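# A short proof of regularity for stochastic kinetic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedrizzi, Flandoli, Priola and Vovelle proved that a kinetic transport equation with a rough force and noise in the velocity preserves Sobolev regularity, and that its characteristics form a weakly differentiable flow of homeomorphisms. The known proofs rest on hypoelliptic $L^p$ maximal regularity. We give a proof that uses only the explicit Gaussian kernel and textbook analysis and stochastic calculus. Maximal regularity is replaced by one pointwise inequality. The proof also lowers the required integrability of the force to $p>4d$ and removes the divergence assumption from the uniqueness statement.

## 1. Introduction

### 1.1 The theorem

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ with respect to a complete filtration $(\mathcal F_t)$. For $z=(x,v)\in\mathbb R^{2d}$ and $w\in\mathbb R^d$, put $Az=(v,0)$ and $Rw=(0,w)$. Given a Borel force $F:\mathbb R^{2d}\to\mathbb R^d$, let $b(z)=Az+RF(z)=(v,F(z))$. We consider

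$$dZ_t=b(Z_t)\,dt+R\,dW_t,\qquad Z_0=z,\tag{1}$$

$$df+b\cdot Df\,dt+D_vf\circ dW_t=0,\qquad f(0)=f_0.\tag{2}$$

A solution of (1) is any continuous adapted process that has $\int_0^T|F(Z_t)|\,dt<\infty$ a.s. and satisfies the integral form of (1).

For (2) we use the definition of [6]. A jointly measurable $f$ is a *weakly differentiable solution* if the following hold.

- **(S1)** The process $\langle f(t),\varphi\rangle=\int f(t,z)\varphi(z)\,dz$ is progressively measurable for every $\varphi\in C_c^\infty(\mathbb R^{2d})$.
- **(S2)** For every $r\in[1,\infty)$, we have $f(t)\in W^{1,r}_{\rm loc}$ a.s. for each $t$, and $f,Df\in C([0,T];L^r(\Omega\times\mathbb R^{2d}))$.
- **(S3)** For every $t$ and every $\varphi\in C_c^\infty$, almost surely,
$$\langle f(t),\varphi\rangle+\int_0^t\langle b\cdot Df,\varphi\rangle\,d\sigma=\langle f_0,\varphi\rangle+\int_0^t\langle f,D_v\varphi\rangle\cdot dW_\sigma+\frac12\int_0^t\langle f,\Delta_v\varphi\rangle\,d\sigma .$$

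Fix $s\in(2/3,1)$ and $p\in(4d,\infty)$. Write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^{2d})$, and set

$$\delta_hg(x,v)=g(x+h,v)-g(x,v),\qquad \|g\|_*=\|g\|_p+\sup_{h\ne0}|h|^{-s}\|\delta_hg\|_p .$$

**Theorem.** *Assume $\|F\|_*<\infty$.*

**(a)** *For every $z$, equation (1) has a strong solution, and pathwise uniqueness holds.*

**(b)** *The solutions have a version $\phi_t(z)$ that is a stochastic flow: almost surely, $\phi_t$ is a homeomorphism of $\mathbb R^{2d}$ for all $t\le T$. Both $\phi_t$ and $\psi_t=\phi_t^{-1}$ are locally Hölder continuous, with any exponent below $1$ in $z$ and below $1/2$ in $t$. For each $t$ they are a.s. weakly differentiable, and $D\phi_t,D\psi_t\in L^r(\Omega\times B)$ for every ball $B$ and every $r<\infty$.*

**(c)** *If $f_0\in\bigcap_{1\le r<\infty}W^{1,r}(\mathbb R^{2d})$, then $f(t)=f_0\circ\psi_t$ is a weakly differentiable solution of (2), and it is the only one.*

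### 1.2 Previous results

Fedrizzi, Flandoli, Priola and Vovelle [6] proved this theorem for $F\in L^p(\mathbb R^d_v;H^s_p(\mathbb R^d_x))$ with $s\in(2/3,1)$ and $p>6d$. They state the regularity in (b) for the forward flow, and for uniqueness in (c) they also assume $\operatorname{div}_vF\in L^\infty$.

Their hypothesis implies ours. Indeed, $\|g(\cdot+h)-g\|_{L^p}\le C|h|^s\|g\|_{H^s_p}$, which is the standard inclusion $H^s_p\subset B^s_{p,\infty}$ [1, §6.2]. Raise this to the power $p$ and integrate in $v$.

Independently, Zhang [17] obtained strong well-posedness and a weakly differentiable flow of homeomorphisms for $s=2/3$ and $p>4d+2$. He allows time-dependent coefficients and multiplicative noise. Hölder and Hölder–Dini forces were treated earlier in [4, 15]. Weak solutions of (1) are known for more singular forces; see [9] and its references.

Both [6] and [17] rely on the hypoelliptic $L^p$ maximal regularity theorems of Bouchut [2] and of Bramanti, Cupini, Lanconelli and Priola [3]. I know of no earlier proof that avoids such theorems.

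### 1.3 What is new

The contribution is the proof. It reduces the construction to one Jacobian estimate for smooth forces, Proposition 3, and proves that estimate directly.

| Step | In [6] | Here |
|---|---|---|
| Second derivatives in the Kolmogorov equation | Maximal regularity and vector-valued interpolation | Young's inequality and the pointwise inequality (11) |
| Kolmogorov equation with rough force | Solvability, stability and a generalized Itô formula | Not needed |
| Strong well-posedness | Weak solutions, two-point estimates and Yamada–Watanabe | Variation of constants |
| Homeomorphism property | Negative moments and a homotopy argument | The smooth inverse flows converge too |

There are two by-products. The range $p>4d$ is larger than in [6] and, for $s>2/3$, than in [17]. Uniqueness in (c) needs no assumption on $\operatorname{div}_vF$.

We do not treat Zhang's endpoint $s=2/3$ or his more general coefficients. The auxiliary elliptic regularity theory of [6, §3] is bypassed, not reproved.

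Several ideas are borrowed.

- The change of unknown in Proposition 3 is the linearized Zvonkin transform [18, 7]. The Girsanov–Khas'minskii argument is as in [10, 11, 6].
- Yang and Zhang [16] used Kato-class bounds on second derivatives, in place of $L^p$ bounds, for nondegenerate noise. We obtain such a bound by a computation of the classical Bernstein–Caccioppoli type.
- Constructing Sobolev flows from uniform Jacobian bounds follows [13].
- Lemma 4 uses the Alekseev–Gröbner formula (see [8]). Proving uniqueness by comparison with a regular flow is as in [14].
- The approximation of (2) and the use of $\mathbb Ef^2$ come from [5, 6].

**Conventions.** Matrices carry the Euclidean norm, and $r\in[1,\infty)$ denotes a moment exponent. Constants $C$ depend only on $d,p,s,T,r$ and a bound $M$ for the $\|\cdot\|_*$-norms of the forces. For a function on $[0,\tau]\times\mathbb R^{2d}$, the norms $\|\cdot\|_q$ and $\|\cdot\|_*$ include a supremum over time. Our assumptions on $p$ and $s$ give

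$$\kappa:=\min\Big\{\frac12-\frac{2d}p,\ \frac{3s}2-1\Big\}>0 .$$

## 2. The free process

Let $L_t=(x+tv+\int_0^tW_\sigma\,d\sigma,\ v+W_t)$ be the solution of (1) with $F=0$. Its generator is $\mathcal L=\frac12\Delta_v+v\cdot D_x$. Let $P_t$ be its semigroup, and set

$$\mathcal Kg(t)=\int_0^tP_{t-\sigma}g(\sigma)\,d\sigma .$$

The operator $\mathcal K$ preserves positivity and commutes with $\delta_h$. Suppose $u(0)=0$ and $u$ is $C^1$ in $t$ and $C^2$ in $z$, with bounded derivatives. Then Itô's formula gives Duhamel's formula $u=\mathcal K(\partial_t-\mathcal L)u$.

**Lemma 1.** *On $[0,\tau]\times\mathbb R^{2d}$, with $\tau\le T$:*

1. $\|\mathcal Kg\|_\infty+\|D_v\mathcal Kg\|_\infty+\|\mathcal KD_vg\|_\infty\le C\tau^\kappa\|g\|_p$;
2. $\|\mathcal K|g|^2\|_\infty\le C\tau^{2\kappa}\|g\|_p^2$;
3. $\|D_v\mathcal K(g_1g_2)\|_2\le C\tau^\kappa\|g_1\|_p\|g_2\|_2$;
4. $\|D_x\mathcal Kg\|_\infty+\|D_vD_x\mathcal Kg\|_p\le C\tau^\kappa\|g\|_*$.

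*Proof.* We have $P_tg(x,v)=(\gamma_t*g)(x+tv,v)$, where

$$\gamma_t(x,v)=t^{-2d}\gamma_1(t^{-3/2}x,t^{-1/2}v)$$

and $\gamma_1$ is a centred nondegenerate Gaussian density. The operators $D_vP_t$ and $P_tD_v$ have the same form, with kernels $(tD_x+D_v)\gamma_t$ and $D_v\gamma_t$. The shear $(x,v)\mapsto(x+tv,v)$ preserves Lebesgue measure. So for $1\le q\le\ell\le\infty$, Young's inequality gives

$$\|P_tg\|_\ell+t^{1/2}\|D_vP_tg\|_\ell+t^{1/2}\|P_tD_vg\|_\ell\le Ct^{-2d(1/q-1/\ell)}\|g\|_q .\tag{3}$$

Integrate in time with $(q,\ell)=(p,\infty)$, $(p/2,\infty)$ and $(2p/(p+2),2)$. This proves parts 1, 2 and 3.

Since $\int D_x\gamma_t(y,w)\,dy=0$ for every $w$,

$$(D_x\gamma_t*g)(x,v)=\iint D_x\gamma_t(y,w)\,(\delta_{-y}g)(x,v-w)\,dy\,dw .$$

Hence

$$\|D_xP_tg\|_p\le\|g\|_*\iint|D_x\gamma_t(y,w)|\,|y|^s\,dy\,dw= Ct^{-3(1-s)/2}\|g\|_* .$$

Write $D_xP_t=P_{t/2}D_xP_{t/2}$ and apply (3) to the first factor. As $2d/p<1/2$,

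$$\|D_xP_tg\|_\infty+\|D_vD_xP_tg\|_p\le Ct^{-1/2-3(1-s)/2}\|g\|_*\le Ct^{\kappa-1}\|g\|_* .$$

Integration in time proves part 4. ∎

Call a force *admissible* if it belongs to $C_c^\infty$ and its $\|\cdot\|_*$-norm is at most $M$. For such a force, subtracting $RW$ turns (1) into an ordinary differential equation. It generates smooth diffeomorphisms $\phi_{\sigma,t}$, whose $z$-derivatives of every order are bounded by deterministic constants depending on the force. Write $\phi_t=\phi_{0,t}$. The map $\phi_{\sigma,t}$ is independent of $\mathcal F_\sigma$ and has the law of $\phi_{t-\sigma}$.

**Lemma 2** (Khas'minskii, Girsanov). *For Borel $g\ge0$ on $[0,\tau]\times\mathbb R^{2d}$, the variable $\Lambda=\int_0^\tau g(\tau-t,L_t)\,dt$ satisfies*

$$\mathbb E\Lambda^j\le j!\,\|\mathcal Kg\|_\infty^j\quad(j\in\mathbb N),\qquad\text{so that}\quad \mathbb Ee^{\Lambda}\le2\ \text{ if }\ \|\mathcal Kg\|_\infty\le\tfrac12 .\tag{4}$$

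*If $Z$ solves (1) with an admissible force, then for every measurable functional $\Psi\ge0$ of paths on $[0,T]$,*

$$\mathbb E\Psi(Z)\le C\big(\mathbb E\Psi(L)^2\big)^{1/2}.\tag{5}$$

*Proof.* By the Markov property,

$$\mathbb E\Big[\int_t^\tau g(\tau-\sigma,L_\sigma)\,d\sigma\,\Big|\,\mathcal F_t\Big]=\mathcal Kg(\tau-t,L_t).$$

Write $\Lambda^j$ as $j!$ times an integral over $t_1<\dots<t_j$ and condition successively. This gives (4).

By Girsanov's theorem, $\mathbb E\Psi(Z)=\mathbb E[\Psi(L)\mathcal E]$, where

$$\mathcal E=\exp\Big(\int_0^TF(L)\cdot dW-\frac12\int_0^T|F(L)|^2dt\Big).$$

The square of $\mathcal E^2\exp(-3\int_0^T|F(L)|^2dt)$ is the terminal value of an exponential martingale. By Cauchy–Schwarz,

$$(\mathbb E\mathcal E^2)^2\le\mathbb E\exp\Big(6\int_0^T|F(L)|^2dt\Big).$$

To bound the right side by $C$, split $[0,T]$ into short intervals and use (4), Lemma 1(2) and the Markov property. Cauchy–Schwarz now gives (5). ∎

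In particular, for admissible forces, (5) and Lemma 1(2) give

$$\mathbb E\int_0^T|g(\phi_t(z))|\,dt\le C\|g\|_p ,\tag{6}$$

and (5) with the formula for $L$ gives

$$\|\phi_t(z)-\phi_{t'}(z)\|_{L^r(\Omega)}\le C(1+|z|)|t-t'|^{1/2}.\tag{7}$$

We will also use the Leibniz rule $\delta_h(ag)=a(\cdot+(h,0))\,\delta_hg+(\delta_ha)g$. It implies

$$\|ag\|_*\le\Big(\|a\|_\infty+\sup_{h\ne0}|h|^{-s}\|\delta_ha\|_\infty\Big)\|g\|_* .\tag{8}$$

## 3. The Jacobian estimate

**Proposition 3.** *Let $F$ be admissible and let $J_t=D\phi_t(z)$. For all $z$, all $t\le T$ and all $r<\infty$,*

$$\mathbb E|J_t|^r+\mathbb E|J_t^{-1}|^r\le C,\qquad \mathbb E|J_t-I|^2\le Ct^{2\kappa}.$$

*Proof.* We have $J_{t+t'}=D\phi_{t,t+t'}(\phi_t(z))J_t$. By independence, $\sup_z\mathbb E|J_t|^r$ and $\sup_z\mathbb E|J_t^{-1}|^r$ are submultiplicative in $t$. It therefore suffices to prove the estimates at all times $\tau$ below a threshold depending only on $d,p,s,T,M,r$.

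On $[0,\tau]\times\mathbb R^{2d}$ define

$$u(t,z)=\mathbb E\int_0^tF(\phi_\sigma(z))\,d\sigma .$$

The functions $u$ and $\partial_tu$ are smooth in $z$, with bounded continuous derivatives. The backward Kolmogorov equation reads

$$\partial_tu=\mathcal Lu+g,\qquad g:=F+(D_vu)F,\qquad u(0)=0 .\tag{9}$$

Thus $u=\mathcal Kg$. Also $\|g\|_*<\infty$, because $g$ has compact support and bounded $z$-derivatives.

**Step 1: bounds from the kernel.** Apply Lemma 1(1) to $g$ and to $\delta_hg$:

$$\|D_vu\|_\infty+\sup_{h\ne0}|h|^{-s}\|\delta_hD_vu\|_\infty\le C\tau^\kappa\|g\|_* .$$

By (8), $\|g\|_*\le M+CM\tau^\kappa\|g\|_*$. For small $\tau$ this gives $\|g\|_*\le2M$. Parts 1 and 4 of Lemma 1 then yield

$$\|Du\|_\infty+\|D_vD_xu\|_p\le C\tau^\kappa .\tag{10}$$

**Step 2: the second velocity derivatives.** This step replaces maximal regularity. We do not estimate $D_v^2u$ in $L^p$, since (4) only asks for a bound on $\mathcal K|D_v^2u|^2$.

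Let $w=\partial_{v_i}u^j$. Differentiating (9) gives $(\partial_t-\mathcal L)w=\partial_{x_i}u^j+\partial_{v_i}g^j$. Hence

$$(\partial_t-\mathcal L)w^2+|D_vw|^2=2w\,\partial_{x_i}u^j+2\partial_{v_i}(wg^j)-2g^j\partial_{v_i}w .$$

The last term is at most $2|g|^2+\frac12|D_vw|^2$, so

$$(\partial_t-\mathcal L)w^2+\tfrac12|D_vw|^2\le2w\,\partial_{x_i}u^j+2\partial_{v_i}(wg^j)+2|g|^2 .\tag{11}$$

Apply $\mathcal K$. The first term becomes $w^2\ge0$ and can be dropped. By (10) and parts 1 and 2 of Lemma 1,

$$\tfrac12\mathcal K|D_vw|^2\le2\tau\|Du\|_\infty^2+C\tau^\kappa\|w\|_\infty\|g\|_p+C\tau^{2\kappa}\|g\|_p^2\le C\tau^{2\kappa}.$$

The same bound holds for $\mathcal K|D_vD_xu|^2$, by (10) and Lemma 1(2). Therefore

$$\big\|\mathcal K|D_vDu|^2\big\|_\infty\le C\tau^{2\kappa}.\tag{12}$$

**Step 3: removing $DF$ from the equation for $J$.** Let $Z_t=\phi_t(z)$. Then $\dot J_t=Db(Z_t)J_t$, where $Db=A+R\,DF$. Put

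$$N_t=\big(I+R\,Du(\tau-t,Z_t)\big)J_t,\qquad H_t=|D_vDu(\tau-t,Z_t)| .$$

Differentiating (9) in $z$ gives

$$\partial_tDu=(\mathcal L+F\cdot D_v)Du+Du\,Db+DF .$$

By Itô's formula, the drift of $N$ is $(I+R\,Du)Db\,J-R(Du\,Db+DF)J=AJ$. Thus

$$dN_t=AJ_t\,dt+\sum_kR\,\partial_{v_k}Du(\tau-t,Z_t)\,J_t\,dW^k_t,\qquad N_\tau=J_\tau .\tag{13}$$

Take $\tau$ so small that $\|Du\|_\infty\le\frac12$. Then $I+R\,Du$ and its inverse are bounded. Equation (13) takes the form

$$dN=aN\,dt+\sum_kc_kN\,dW^k,\qquad |a|\le C,\quad|c_k|\le CH .$$

Consequently,

$$dN^{-1}=N^{-1}\Big(\sum_kc_k^2-a\Big)dt-\sum_kN^{-1}c_k\,dW^k .$$

So $Y=|N|^2+|N^{-1}|^2$ satisfies $Y_0\le C$ and

$$d\log Y=\alpha\,dt+\beta\cdot dW,\qquad|\alpha|+|\beta|^2\le C(1+H^2).$$

Let $\mathcal E_t=\exp(4r\int_0^t\beta\cdot dW-8r^2\int_0^t|\beta|^2d\sigma)$. Then

$$Y_t^r=Y_0^r\,\mathcal E_t^{1/4}\exp\int_0^t(r\alpha+2r^2|\beta|^2)\,d\sigma .$$

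The process $\mathcal E$ is a positive supermartingale starting at $1$. Hence $\mathbb P(\sup_t\mathcal E_t>\lambda)\le1/\lambda$, and so $\mathbb E\sup_t\mathcal E_t^{1/2}\le2$. By Cauchy–Schwarz,

$$\Big(\mathbb E\sup_{t\le\tau}Y_t^r\Big)^2\le C\,\mathbb E\exp\Big(C\int_0^\tau H_t^2\,dt\Big),$$

with $C$ independent of $\tau$. By (5), (4) and (12), the right side is bounded once $\tau$ is small. This bounds the $r$-th moments of $\sup_{t\le\tau}|J_t|$ and $\sup_{t\le\tau}|J_t^{-1}|$.

Finally, (5), (4) and (12) also give $\|\int_0^\tau H_t^2dt\|_{L^2(\Omega)}\le C\tau^{2\kappa}$. Since $|N_0-I|\le C\tau^\kappa$, equation (13), the Itô isometry and Cauchy–Schwarz yield

$$\mathbb E|J_\tau-I|^2\le C\tau^{2\kappa}+C\,\mathbb E\Big[\sup_{t\le\tau}|J_t|^2\Big(\tau^2+\int_0^\tau H_t^2dt\Big)\Big]\le C\tau^{2\kappa}.\qquad∎$$

## 4. The flow: proof of (a) and (b)

The Jacobian estimate lets us compare any solution, for any force, with a smooth flow.

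**Lemma 4.** *Let $Z$ solve (1) with a Borel force $F$. Let $\phi$ be the flow of an admissible force $G$, driven by the same $W$. For every stopping time $\theta\le T$,*

$$\mathbb E\big[1_{\{\theta\ge t\}}|Z_t-\phi_t(z)|\big]\le C\,\mathbb E\int_0^\theta|F-G|(Z_\sigma)\,d\sigma .$$

*Proof.* Fix $\omega$ and let $b_G(z)=Az+RG(z)$. The maps $\bar\phi_{\sigma,t}(y)=\phi_{\sigma,t}(y+RW_\sigma)-RW_t$ form the flow of the ordinary differential equation $\dot y=b_G(y+RW)$. They are $C^1$ in $(\sigma,y)$, with

$$\partial_\sigma\bar\phi_{\sigma,t}(y)=-D\bar\phi_{\sigma,t}(y)\,b_G(y+RW_\sigma).$$

The path $Z-RW$ is absolutely continuous, with derivative $b(Z)$. The chain rule applied to $\sigma\mapsto\bar\phi_{\sigma,t}(Z_\sigma-RW_\sigma)$ gives

$$Z_t-\phi_t(z)=\int_0^tD\phi_{\sigma,t}(Z_\sigma)\,R\,(F-G)(Z_\sigma)\,d\sigma .$$

Use $1_{\{\theta\ge t\}}\le1_{\{\theta\ge\sigma\}}$ and condition the integrand on $\mathcal F_\sigma$. Since $\phi_{\sigma,t}$ is independent of $\mathcal F_\sigma$, Proposition 3 gives $\mathbb E[\,|D\phi_{\sigma,t}(Z_\sigma)|\mid\mathcal F_\sigma]\le C$. ∎

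From now on $F$ is the force in the theorem. Choose $\chi\in C_c^\infty$ equal to $1$ near $0$ and standard mollifiers $\rho_\varepsilon$, and put $F_n=(\chi(\cdot/n)F)*\rho_{1/n}$. Then $F_n\to F$ in $L^p$. By (8), all $F_n$ are admissible with a common $M$. Denote their drifts by $b_n$, their flows by $\phi^n_{\sigma,t}$, and the inverse maps by $\psi^n_{\sigma,t}$. Lemma 4 and (6) give

$$\mathbb E|\phi^n_t(z)-\phi^m_t(z)|\le C\|F_n-F_m\|_p .\tag{14}$$

**The inverse flows.** Let $S(x,v)=(x,-v)$ and fix $t$. If $Z$ solves (1) with force $F_n$, then $\sigma\mapsto SZ_{t-\sigma}$ solves it pathwise with force $F_n\circ S$ and noise $\widetilde W_\sigma=W_t-W_{t-\sigma}$. Hence

$$\psi^n_t=S\circ\widetilde\phi^{\,n}_t\circ S,$$

where $\widetilde\phi^{\,n}$ is the flow of the admissible force $F_n\circ S$ driven by the Brownian motion $\widetilde W$. So Proposition 3 and (14) hold for $\psi^n_t$ too, and so does (7) with $t'=0$.

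For $\Phi=\phi^n$ and for $\Phi=\psi^n$ we obtain

$$\|\Phi_t(z)-\Phi_{t'}(z')\|_{L^r(\Omega)}\le C\big(|z-z'|+(1+|z|)|t-t'|^{1/2}\big).\tag{15}$$

Indeed, the space increments are bounded by integrating the Jacobian along a segment. The time increments of $\phi^n$ are bounded by (7). For $t<t'$ we have $\psi^n_{t'}=\psi^n_t\circ\psi^n_{t,t'}$ with independent factors, so the bound on space increments gives

$$\|\psi^n_{t'}(z)-\psi^n_t(z)\|_{L^r(\Omega)}\le C\|\psi^n_{t,t'}(z)-z\|_{L^r(\Omega)}\le C(1+|z|)(t'-t)^{1/2}.$$

**Convergence to homeomorphisms.** We use Kolmogorov's criterion [12, Theorem 1.4.1] in the following form. Suppose a continuous random field satisfies (15) for all $r$. Let $\vartheta\in(0,1)$, and let $Q\subset[0,T]\times\mathbb R^{2d}$ be compact. Then the Hölder constant of the field on $Q$, for the modulus $(|z-z'|+|t-t'|^{1/2})^\vartheta$, has expectation bounded in terms of $\vartheta$, $Q$ and the constants in (15).

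Combine this bound with (14) at the points of a fine finite net of $Q$. It follows that $\phi^n$ and $\psi^n$ are Cauchy in $L^1(\Omega;C(Q))$. Pass to a subsequence along which, almost surely, $\phi^n\to\phi$ and $\psi^n\to\psi$ locally uniformly in $(t,z)$.

The limits are adapted. They satisfy (15) by Fatou's lemma, so they have the stated Hölder regularity. Locally uniform convergence preserves the identities

$$\phi^n_t\circ\psi^n_t=\psi^n_t\circ\phi^n_t=\mathrm{id}.$$

Thus, almost surely, every $\phi_t$ is a homeomorphism with inverse $\psi_t$.

**Weak derivatives.** Fix $t$, a ball $B$ and $r>1$. By Proposition 3, $D\phi^n_t$ is bounded in $L^r(\Omega\times B)$. Test against $\xi(\omega)\varphi(z)$, with $\xi$ bounded and $\varphi$ in a countable $C^1$-dense subset of $C_c^\infty(B)$. This shows that any weak limit point is a.s. the distributional derivative of $\phi_t$. The same argument applies to $\psi_t$. Hence

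$$D\phi^n_t\rightharpoonup D\phi_t,\qquad D\psi^n_t\rightharpoonup D\psi_t\qquad\text{in }L^r(\Omega\times B).\tag{16}$$

**The limit solves (1).** A finite measure $\mu$ with $|\int g\,d\mu|\le C\|g\|_p$ for all $g\in C_c^\infty$ has a density in $L^{p/(p-1)}$, so the bound extends to all Borel $g\in L^p$. Therefore (6) passes to the limit $\phi$. For fixed $m$,

$$\begin{aligned}\mathbb E\int_0^T|F_n(\phi^n_t(z))-F(\phi_t(z))|\,dt\le{}&C\|F_n-F_m\|_p+C\|F_m-F\|_p\\&+\mathbb E\int_0^T|F_m(\phi^n_t(z))-F_m(\phi_t(z))|\,dt .\end{aligned}$$

Letting $n\to\infty$ and then $m\to\infty$ shows that the left side tends to $0$. So $\phi_t(z)$ is a strong solution of (1).

In the same way, $\phi_{\sigma,t}:=\phi_t\circ\psi_\sigma=\lim_n\phi^n_{\sigma,t}$ gives the solution started at time $\sigma$. These maps have the flow property by their definition.

**Pathwise uniqueness.** Let $Z$ be any solution of (1), and set

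$$\theta_k=T\wedge\inf\Big\{t:\int_0^t|F(Z_\sigma)|\,d\sigma\ge k\Big\}.$$

For $g\in C_c^\infty$, let $a(t,z)=\mathcal Kg(T-t,z)$. By Itô's formula,

$$da(t,Z_t)=(F\cdot D_va-g)\,dt+D_va\cdot dW_t .$$

Hence, by Lemma 1(1),

$$\Big|\mathbb E\int_0^{\theta_k}g(Z_t)\,dt\Big|\le2\|a\|_\infty+k\|D_va\|_\infty\le C(1+k)\|g\|_p .$$

As above, this extends to Borel $g\in L^p$. Lemma 4 now gives

$$\mathbb E\big[1_{\{\theta_k=T\}}|Z_t-\phi^n_t(z)|\big]\le C(1+k)\|F-F_n\|_p\longrightarrow0 .$$

Since $\mathbb P(\theta_k=T)\to1$ as $k\to\infty$, we get $Z_t=\phi_t(z)$ a.s. for each $t$. By continuity this holds for all $t$ simultaneously. This proves (a) and (b). ∎

## 5. The kinetic equation: proof of (c)

Condition (S2) requires continuity in time of $Df$, which will follow from the next lemma.

**Lemma 5.** *For every ball $B$ and every $r<\infty$, the map $t\mapsto D\psi_t$ is continuous in $L^r(\Omega\times B)$.*

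*Proof.* The map is bounded in all these spaces, so by Hölder's inequality it suffices to take $r=2$. It is weakly continuous, because it is bounded and $t\mapsto\psi_t$ is continuous in $L^2(\Omega\times B)$. It remains to show that its norm is continuous.

From $\psi^n_{t+\varepsilon}=\psi^n_\varepsilon\circ\psi^n_{\varepsilon,t+\varepsilon}$ we get

$$D\psi^n_{t+\varepsilon}-D\psi^n_{\varepsilon,t+\varepsilon}=\big(D\psi^n_\varepsilon\circ\psi^n_{\varepsilon,t+\varepsilon}-I\big)\,D\psi^n_{\varepsilon,t+\varepsilon}.$$

By independence and Proposition 3, the right side has norm at most $C|B|^{1/2}\varepsilon^\kappa$ in $L^2(\Omega\times B)$. This bound passes to the weak limit as $n\to\infty$. The limit $\psi_{\varepsilon,t+\varepsilon}$ has the same law as $\psi_t$, so

$$\Big|\,\|D\psi_{t+\varepsilon}\|_{L^2(\Omega\times B)}-\|D\psi_t\|_{L^2(\Omega\times B)}\Big|\le C|B|^{1/2}\varepsilon^\kappa .\qquad∎$$

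### Existence

Take the bounded continuous representative of $f_0$, given by the Sobolev embedding. Put $f_n(t)=f_0\circ\psi^n_t$ and $f(t)=f_0\circ\psi_t$. Then $f$ satisfies (S1), and almost surely $f_n\to f$ pointwise and boundedly.

**Proof of (S2).** Write $J^n_t=D\phi^n_t(y)$. The change of variables $z=\phi^n_t(y)$ and Proposition 3 give

$$\begin{aligned}\mathbb E\int\big(|f_n|^r+|Df_n|^r\big)(t,z)\,dz&\le\int\big(|f_0|^r+|Df_0|^r\big)(y)\,\mathbb E\Big[\big(1+|(J^n_t)^{-1}|^r\big)\det J^n_t\Big]dy\\&\le C\|f_0\|^r_{W^{1,r}} .\end{aligned}\tag{17}$$

As in (16), $Df_n(t)\rightharpoonup Df(t)$ in $L^2(\Omega\times\mathbb R^{2d})$ for each $t$. For every $r\ge1$, the functional $\mathbb E\int|\cdot|^r$ is convex and lower semicontinuous on $L^2$, hence weakly lower semicontinuous. Therefore

$$\sup_{t\le T}\mathbb E\|f(t)\|^r_{W^{1,r}}\le C\|f_0\|^r_{W^{1,r}} .$$

By this bound, linearity and density, it suffices to prove continuity in time when $f_0\in C_c^\infty$. In that case $Df(t)=Df_0(\psi_t)D\psi_t$. By Lemma 5 and the continuity of $\psi$, both $f$ and $Df$ are continuous in $L^r(\Omega\times B)$ for every ball $B$.

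To control the tails, repeat (17) over the region $|z|>\lambda$. This inserts the indicator of $\{|\phi^n_t(y)|>\lambda\}$ into the expectation, where $y$ ranges over the compact support of $f_0$. By Cauchy–Schwarz, (7) and Chebyshev's inequality, the result tends to $0$ as $\lambda\to\infty$, uniformly in $n$ and $t$. By lower semicontinuity the same holds for $f$. This proves (S2).

**Proof of (S3).** We have

$$\langle f_n(t),\varphi\rangle=\int f_0(y)\,\varphi(\phi^n_t(y))\det J^n_t\,dy .$$

By Itô's and Liouville's formulas,

$$d\big[\varphi(\phi^n_t)\det J^n_t\big]=\det J^n_t\,\Big\{\big[\operatorname{div}(b_n\varphi)+\tfrac12\Delta_v\varphi\big](\phi^n_t)\,dt+D_v\varphi(\phi^n_t)\cdot dW_t\Big\}.$$

For fixed $n$ the integrands are bounded, and $f_0\in L^1$. So we may integrate against $f_0(y)\,dy$ and change variables back. This gives (S3) for $f_n$ and $b_n$.

Now $b_n\varphi\to b\varphi$ in $L^2$, and $Df_n(\sigma)\rightharpoonup Df(\sigma)$ with a bound uniform in $\sigma$. Hence the term containing $b_n$ converges weakly in $L^2(\Omega)$. The other terms converge in $L^2(\Omega)$ by bounded convergence and the Itô isometry. This proves (S3).

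### Uniqueness

Let $f$ be the difference of two solutions with the same initial datum, and let $f_\varepsilon=f*\rho_\varepsilon$. Test (S3) with $\rho_\varepsilon(z-\cdot)$. For each $z$, the process $f_\varepsilon(\cdot,z)$ has a version that starts at $0$ and satisfies

$$df_\varepsilon=\big[\tfrac12\Delta_vf_\varepsilon-(b\cdot Df)*\rho_\varepsilon\big]dt-D_vf_\varepsilon\cdot dW .$$

By (S2), the coefficients have moments of all orders, bounded in time. Itô's formula gives

$$\mathbb Ef_\varepsilon(t)^2=\int_0^t\mathbb E\Big[\tfrac12\Delta_v(f_\varepsilon^2)-2f_\varepsilon\,\big((b\cdot Df)*\rho_\varepsilon\big)\Big]d\sigma .$$

Both $f$ and $b\cdot Df$ belong to $L^2(\Omega\times[0,T]\times B)$ for every ball $B$. We can therefore let $\varepsilon\to0$ in the sense of distributions:

$$\mathbb Ef(t)^2=\int_0^t\big(\tfrac12\Delta_v-b\cdot D\big)\,\mathbb Ef(\sigma)^2\,d\sigma .$$

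Put $\eta(t,z)=\mathbb Ef(t,Sz)^2$. By (S2), $\eta\in C([0,T];W^{1,2})$. The last equation becomes

$$\partial_t\eta=\mathcal L\eta+(F\circ S)\cdot D_v\eta,\qquad\eta(0)=0 .$$

The last term lies in $C([0,T];L^{2p/(p+2)})$, so the equation holds in tempered distributions. Test it at time $\sigma$ with the Schwartz function $P^*_{t-\sigma}\varphi$, where $\varphi\in C_c^\infty$ and $P^*$ is the adjoint semigroup. This gives

$$\eta=\mathcal K\big((F\circ S)\cdot D_v\eta\big).$$

By Lemma 1(3), on $[0,\tau]$,

$$\|D_v\eta\|_2\le C\tau^\kappa\|F\|_p\|D_v\eta\|_2 .$$

Choose $\tau$ with $C\tau^\kappa\|F\|_p<1$. Then $D_v\eta=0$ on $[0,\tau]$, and the preceding formula gives $\eta=0$ there. Repeating the argument on successive intervals of length $\tau$ gives $\eta=0$ on $[0,T]$. Thus $f(t)=0$ in $L^2(\Omega\times\mathbb R^{2d})$ for every $t$. This completes the proof of the theorem. ∎

## References

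1. J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.
2. F. Bouchut, Hypoelliptic regularity in kinetic equations, *J. Math. Pures Appl.* 81 (2002).
3. M. Bramanti, G. Cupini, E. Lanconelli, E. Priola, Global $L^p$ estimates for degenerate Ornstein–Uhlenbeck operators, *Math. Z.* 266 (2010).
4. P.-E. Chaudru de Raynal, Strong existence and uniqueness for stochastic differential equation with Hölder drift and degenerate noise, arXiv:1205.6688.
5. E. Fedrizzi, F. Flandoli, Noise prevents singularities in linear transport equations, *J. Funct. Anal.* 264 (2013); arXiv:1205.5505.
6. E. Fedrizzi, F. Flandoli, E. Priola, J. Vovelle, Regularity of stochastic kinetic equations, *Electron. J. Probab.* 22 (2017), no. 48, 1–42; arXiv:1606.01088. Comparisons above refer to the arXiv text.
7. F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010).
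8. A. Hudde, M. Hutzenthaler, A. Jentzen, S. Mazzonetto, On the Itô–Alekseev–Gröbner formula for stochastic differential equations, arXiv:1812.09857.
9. J.-F. Jabir, D. Kinzebulatov, C. Yue, Kinetic SDEs and kinetic Fokker–Planck equations with critical Morrey-type drifts, and local blow-ups, arXiv:2610.17319.
10. R. Z. Khas'minskii, On positive solutions of the equation $\mathfrak Au+Vu=0$, *Theory Probab. Appl.* 4 (1959).
11. N. V. Krylov, M. Röckner, Strong solutions of stochastic equations with singular time dependent drift, *Probab. Theory Related Fields* 131 (2005).
12. H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
13. S.-E. A. Mohammed, T. K. Nilssen, F. N. Proske, Sobolev differentiable stochastic flows for SDEs with singular coefficients: applications to the transport equation, arXiv:1204.3867.
14. A. V. Shaposhnikov, Some remarks on Davie's uniqueness theorem, *Proc. Edinb. Math. Soc.* 59 (2016).
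15. F.-Y. Wang, X. Zhang, Degenerate SDE with Hölder–Dini drift and non-Lipschitz noise coefficient, arXiv:1504.04450.
16. S. Yang, T. Zhang, Strong existence and uniqueness of solutions of SDEs with time dependent Kato class coefficients, arXiv:2010.11467.
17. X. Zhang, Stochastic Hamiltonian flows with singular coefficients, arXiv:1606.04360.
18. A. K. Zvonkin, A transformation of the phase space of a diffusion process that will remove the drift, *Mat. Sb.* 93 (1974).
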